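\documentclass[twoside,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage{geometry}
\usepackage{enumitem}
\definecolor{bordeau}{rgb}{0.5,0,0}
\definecolor{BleuMinuit}{RGB}{0,51,102}
\usepackage[colorlinks,citecolor=BleuMinuit,linkcolor=bordeau]{hyperref}
\setlist[enumerate]{font=\normalfont}

\newtheorem*{intromain}{Theorem~\ref{main}}
\newtheorem*{introprimes}{Corollary~\ref{primes}}
\newtheorem*{introtriple}{Theorem~\ref{triple}}
\newtheorem*{introfield}{Corollary~\ref{field}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\sc Remark}
\newtheorem{assumption}[lemma]{\sc Assumptions}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
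\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\title{Formality modulo $p$ of rational fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simply connected smooth complex projective variety is formal over $\Q$, and
over $\F_p$ for all but finitely many primes $p$. We show that the exceptional
primes $p\geqslant5$ can be prescribed arbitrarily in complex dimension four,
the first dimension in which they can occur. The examples are rational
varieties whose integral cohomology is torsion-free and generated by divisors.
The obstruction is a linking number of two fibres of a Halphen pencil. As an
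application, we obtain homotopy types of rational fourfolds that constrain the
fields over which they can be realized.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{\textcolor{bordeau}{Introduction}}

Let $k$ be a field. A space $X$ is \emph{formal over $k$} if a zig-zag of
quasi-isomorphisms of associative differential graded (dg) algebras joins
$C^*(X;k)$ to $H^*(X;k)$. Deligne, Griffiths, Morgan and Sullivan proved that
compact K\"ahler manifolds are formal over $\Q$ \cite{DGMS75}. A long line of
work, most recently the transmission theorem of Emprin \cite{Emp26}, seeks to
extend formality results of this kind to torsion coefficients. For a simply
connected smooth projective variety $X$, three positive statements are known.
\begin{enumerate}
\item The variety $X$ is formal over $\F_p$ for all but finitely many $p$, by
El Haouari's theorem \cite{ElH92}; see also \cite[Corollary~3.23]{Emp26}.
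\item If $\dim_\C X\leqslant3$, it is formal over $\F_p$ for every
$p\geqslant5$. This is Emprin's version of Miller's theorem \cite{Mil79}, see
\cite[Remark~3.15]{Emp26}.
\item If the cohomology of $X$ is generated by algebraic cycles defined over
$\Q$, it is formal over $\F_p$ as soon as $p$ is large compared with the
dimension. This is the purity criterion of \cite{CH22,DCH21}, see also
\cite[Theorem~3.27]{Emp26}.
\end{enumerate}
These statements suggest that the exceptional primes in (1) might be bounded
in terms of the dimension, at least if the cohomology is torsion-free and
algebraic. We prove that they are not, and that every finite set of primes
$p\geqslant5$ occurs.

\begin{intromain}
For every $N\geqslant1$, there is a smooth complex projective rational
fourfold $X_N$ with the following properties.
\begin{enumerate}
\item It is simply connected, and $H^*(X_N;\Z)$ is torsion-free and generated
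as a ring by classes of divisors.
\item It is not formal over any field whose characteristic is a prime dividing
$N$.
\item It is formal over $\F_p$ for every prime $p\geqslant5$ not dividing $N$.
\end{enumerate}
\end{intromain}

\noindent Together with (1) and (2) above, this determines the possible
exceptional sets in all dimensions.

\begin{introprimes}
Let $P$ be a set of primes $p\geqslant5$ and let $d\geqslant1$. The following
are equivalent.
\begin{enumerate}
\item There is a simply connected smooth complex projective variety of
dimension $d$ for which $P$ is the set of primes $p\geqslant5$ at which
formality fails.
\item Either $P$ is empty, or $P$ is finite and $d\geqslant4$.
\end{enumerate}
When they hold, the variety can be chosen rational, with torsion-free
cohomology generated by divisors.
\end{introprimes}

\paragraph{\bf Massey products}
The cohomology of $X_N$ is even, so all its triple Massey products vanish. A
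simpler member of the same construction has a non-trivial one. It also shows
that fixing the Hodge numbers does not bound the exceptional primes.

\begin{introtriple}
There are smooth complex projective rational fourfolds $Y_N$, $N\geqslant1$,
with torsion-free cohomology and Hodge numbers independent of $N$, such that
for every prime $p$ dividing $N$:
\begin{enumerate}
\item three classes in $H^2(Y_N;\F_p)$ have a Massey product that is defined
and does not contain zero;
\item if a closed oriented $8$-manifold $M$ is formal over $\F_p$, then $p$
divides the degree of every map $M\to Y_N$.
\end{enumerate}
\end{introtriple}

\paragraph{\bf Fields of definition}
The variety $X_N$ and its divisor classes are defined over the $N$-th
cyclotomic field. Reading the purity criterion backwards, we find that a large
cyclotomic field is forced by the homotopy type alone.

\begin{introfield}
Let $W$ be a smooth projective variety over a number field $K\subset\C$.
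Suppose that $W(\C)$ is homotopy equivalent to $X_N$ and that
$H^2(W(\C);\Z)$ is spanned by divisors defined over $K$. Then $K$ contains
$\cos(2\pi/p)$ for every prime $p\geqslant5$ dividing $N$.
\end{introfield}

\paragraph{\bf Method}
A Halphen surface of index $N$ is a rational elliptic surface $S$ with a
multiple fibre $NC$. Any other fibre $D$ is null-homologous modulo $N$, so that
loops in $C$ have linking numbers with $D$ in $\Z/N$. These numbers are not all
zero, although $S$ itself is formal. We blow up $S\times\PP^1\times\PP^1$ along
$C\times0\times\PP^1$ and $D\times\PP^1\times0$, one component at a time. If
$C$ is smooth, the linking number becomes a triple Massey product. If $C$ is a
cycle of rational curves, it obstructs the splitting of an extension of modules
over the cohomology ring, and formality would provide such a splitting.

\medskip
\paragraph{\bf Earlier work}
Ekedahl constructed smooth projective surfaces with non-zero Massey products
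modulo a prime \cite{Eke86}. Blow-ups were used to transport Massey products to
simply connected manifolds by Babenko--Taimanov \cite{BT00} and
Rudyak--Tralle \cite{RT00}. The latter obtain simply connected projective
examples modulo $3$, starting from a variety with $3$-torsion, and ask about
other primes. In these constructions the centre of the blow-up already has a
Massey product. Here the ambient variety and all the centres are formal, and
the obstruction comes from their relative position. That point of view is
borrowed from the Hodge-theoretic examples of Carlson--Clemens--Morgan
\cite{CCM81}. Roots of unity are also the source of Matei's Massey products in
complements of hyperplane arrangements \cite{Mat06}, which are not compact. Our
linking class is of the same nature as the invariants of plane curves
introduced in \cite{AFG17,GM16}.

\medskip
\paragraph{\bf Scope}
We do not decide whether $X_N$ is formal over $\F_2$ or $\F_3$ when these
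primes do not divide $N$. The classification of exceptional sets is therefore
complete only away from $2$ and $3$.

\medskip
\paragraph{\bf Outline of the paper}
\begin{itemize}
\item[$\centerdot$] Section~\ref{section 1} contains an obstruction to
formality (Sections~\ref{1.1} and~\ref{1.2}) and the case of the purity
criterion that we need (Section~\ref{1.3}).
\item[$\centerdot$] Section~\ref{section 2} constructs the fourfolds and
expresses the linking class in terms of their cochains.
\item[$\centerdot$] Section~\ref{section 3} proves the results stated above.
\end{itemize}

\section{\textcolor{bordeau}{Two tests for formality}}\label{section 1}

This section gives one necessary and one sufficient condition for the formality
of an algebra with even cohomology. We use cohomological grading and unital dg
algebras over a field $k$. Cohomology has coefficients in $k$ unless others are
specified.

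\subsection{The secondary extension}\label{1.1}

\begin{assumption}\label{assump}
Let $(\A,\delta)$ be a dg algebra whose cohomology $H$ is commutative and
concentrated in even degrees. Let $e\in\A^2$ be a cocycle and let $\nu\in\A^3$
satisfy $\delta\nu=e^2$. We also write $e$ for the class of this cocycle, and
$\Ann(e)\subset H$ for its annihilator.
\end{assumption}

\begin{definition}
Let $Q=Q(e,\nu)$ be the left dg $\A$-module
$\A q_0\oplus\A q_1\oplus\A q_2$, with $|q_i|=i$ and
\[
dq_0=0,\qquad dq_1=eq_0,\qquad dq_2=eq_1-\nu q_0 .
\]
\end{definition}

\begin{proposition}[Secondary extension]\label{extension}
There is an exact sequence of $H$-modules
\begin{equation}\label{ext}
0\longrightarrow H/eH\xrightarrow{\ \iota\ }H^{\ev}(Q)
\longrightarrow\Ann(e)\longrightarrow0 ,
\end{equation}
where $\iota(w)=wq_0$ and the second map takes the coefficient of $q_2$. If
$\A$ is formal, this sequence has a homogeneous $H$-linear splitting.
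\end{proposition}

\begin{proof}
The submodule $Q'=\A q_0\oplus\A q_1$ is the cone of multiplication by $e$. Its
even cohomology is $H/eH$ and its odd cohomology is $\Ann(e)q_1$. The
connecting map $Hq_2\to\Ann(e)q_1$ of the pair $(Q,Q')$ is multiplication by
$e$. Since $H$ is even, the long exact sequence gives \eqref{ext}.

Up to isomorphism, the extension only depends on the class of $e$. Indeed, if
$e'=e+\delta\beta$, the generators $q_1+\beta q_0$ and $q_2+\beta q_1$ identify
$Q(e,\nu)$ with $Q(e',\nu+\beta e+e'\beta)$. For fixed $e$, two choices of
$\nu$ differ by a coboundary $\delta\beta'$ because $H^3=0$, and replacing
$q_2$ by $q_2-\beta'q_0$ passes from one to the other.

A quasi-isomorphism $g$ of dg algebras induces a map
$Q(e,\nu)\to Q(ge,g\nu)$. By the five lemma it identifies the two extensions.
If $\A$ is formal, we may therefore assume that $\A=H$ and $\nu=0$. In this
case $x\mapsto xq_2$ is a splitting.
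\end{proof}

\subsection{Cochains with supports}\label{1.2}

Let $X$ be a closed manifold. The singular cochains that vanish on all
simplices subordinate to some open cover form an acyclic dg ideal of $C^*(X)$,
by the theorem of small simplices. We denote the quotient by $\A(X)$. It is
quasi-isomorphic to $C^*(X)$ and has the following property:
\begin{equation}\label{support}
\text{if }x\in C^*(X,O),\ x'\in C^*(X,O')\text{ and }X=O\cup O',
\text{ then }xx'=0\text{ in }\A(X).
\end{equation}
Here $O$ and $O'$ are open subsets. For a closed subset $Z$, we write
$H^*_Z(X)=H^*(X,X\setminus Z)$.

Suppose that $H^*(X)$ is even and that, in Assumptions~\ref{assump} for
$\A(X)$, the elements $e$ and $\nu$ come from singular cochains with
$\delta e=0$ and $\delta\nu=e^2$. Suppose also that $e$ vanishes on an open set
$O$. Then $\nu$ restricts to a cocycle on $O$.

\begin{lemma}[Local splittings]\label{local}
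Let $Z\subset O$ be compact, and let $\rho\in C^2(X)$ satisfy $\delta\rho=\nu$
on a neighbourhood of $Z$. Then
\[
\tau_\rho\colon H^{\ev}_Z(X)\longrightarrow H^{\ev}(Q),\qquad
[x]\longmapsto[xq_2+x\rho q_0],
\]
is an $H^*(X)$-linear lift of the map $H_Z^{\ev}(X)\to\Ann(e)$ that forgets
supports. It is compatible with replacing $Z$ by a smaller compact set. For a
second choice $\rho'$, the difference $\rho-\rho'$ is a cocycle near $Z$, and
\[
\tau_\rho(x)-\tau_{\rho'}(x)=\iota\bigl(x\cdot[\rho-\rho']\bigr).
\]
\end{lemma}

\begin{proof}
For $x\in C^*(X,X\setminus Z)$, property \eqref{support} gives $xe=0$ and
$x(\nu-\delta\rho)=0$ in $\A(X)$. Hence $x\mapsto xq_2+x\rho q_0$ commutes with
the differentials. It is left linear over $C^*(X)$, and all the assertions
follow from this formula.
\end{proof}

\subsection{Purity in dimension four}\label{1.3}

The next result is a special case of \cite[Theorem~3.27]{Emp26}, and the
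argument goes back to \cite{DCH21}. We include the short proof in order to
record the range of primes.

\begin{proposition}\label{purity}
Let $\A$ be a dg algebra with $H^0=k$ and $H^{>0}$ concentrated in degrees
$2,4,6,8$. Suppose that an automorphism of $\A$ acts on $H^{2i}$ by $q^i$ for
all $i$, where $q\in k^\times$ and $q^2\neq1$. Then $\A$ is formal.
\end{proposition}

\begin{proof}
By homotopy transfer, $\A$ has a strictly unital minimal model $(H,m)$, and the
automorphism induces a strictly unital $A_\infty$-automorphism $F$ of this
model, see \cite[Chapter~3]{LH03}. By parity, $m_n=0$ for $n$ odd and $F_n=0$
for $n$ even. On positive inputs, $m_n$ has output degree at least $n+2$. The
only higher operations are thus $m_4$ and $m_6$.

A multilinear map $g$ of arity $n$ and degree $-2j$ satisfies
\begin{equation}\label{weight}
F_1\circ g=q^{-j}\,g\circ F_1^{\otimes n}.
\end{equation}
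Let us transport $m$ and $F$ along an isotopy whose only higher component is
$g_3$. This changes $F_3$ by $\pm(1-q^{-1})g_3\circ F_1^{\otimes3}$, so we can
arrange that $F_3=0$. An isotopy whose only higher component is $g_5$ leaves
$F_3$ unchanged and changes $F_5$ by $\pm(1-q^{-2})g_5\circ F_1^{\otimes5}$. So
we can also arrange that $F_5=0$. The morphism equations for $F$ in arities
$n=4,6$ now read $F_1\circ m_n=m_n\circ F_1^{\otimes n}$. By \eqref{weight},
they force $m_4=m_6=0$. Over a field, this implies that $\A$ is formal.
\end{proof}

\begin{corollary}\label{galois}
Let $W$ be a smooth projective fourfold over a number field $K\subset\C$.
Suppose that $W(\C)$ is connected and that the ring $H^*(W(\C);\F_p)$ is
generated by divisors defined over $K$. If $\cos(2\pi/p)\notin K$, then $W(\C)$
is formal over $\F_p$.
\end{corollary}

\begin{proof}
The group $\Gal(\overline K/K)$ acts on the dg algebra of \'etale cochains of
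$W_{\overline K}$ with coefficients in $\F_p$. By Artin's comparison theorem,
this dg algebra is quasi-isomorphic to $C^*(W(\C);\F_p)$, see
\cite[Section~3]{CH22}. The class of a divisor defined over $K$ is invariant in
$H^2(W_{\overline K};\mu_p)$. The action on $H^{2i}$ is therefore through
$\chi^{-i}$, where $\chi$ is the cyclotomic character modulo $p$. The
hypothesis on $K$ says that $\chi$ takes a value different from $\pm1$, so
Proposition~\ref{purity} applies.
\end{proof}

\section{\textcolor{bordeau}{Fourfolds attached to Halphen surfaces}}
\label{section 2}

Throughout this section we fix $N\geqslant1$ and set $\zeta=e^{2i\pi/N}$. The
surfaces of Section~\ref{2.1} are classical, see \cite[Section~2]{CD12}. We
recall their construction, since we need to control two of their fibres.

\subsection{Halphen surfaces}\label{2.1}

We choose a curve $C^0\subset\PP^1\times\PP^1$ of bidegree $(2,2)$ and eight
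distinct smooth points $p_1,\ldots,p_8$ on it. We require that
\[
\eta=\OO_{C^0}\Bigl(C^0-\sum p_i\Bigr)
\]
have degree zero on each component of $C^0$ and have order exactly $N$. We use
two such configurations.

\begin{itemize}
\item[$\centerdot$] \emph{The smooth case.} The curve $C^0$ is smooth, of genus
one. The points exist because every line bundle of degree $8$ on $C^0$ has a
section with simple zeros.

\item[$\centerdot$] \emph{The square case.} In coordinates $(u,v)$, the curve
$C^0$ is the union of the four lines $v=0$, $u=0$, $v=\infty$, $u=\infty$. The
points are
\[
(1,0),\ (2,0),\quad(0,1),\ (0,2),\quad(1,\infty),\ (2,\infty),\quad
(\infty,1),\ (\infty,2\zeta).
\]
A section of $\OO(2j,2j)$ on $C^0$ with divisor $j\sum p_i$ is given on each
side by a polynomial of degree $2j$, determined up to a scalar. The ratio of
its constant and leading coefficients is the product of its roots, namely
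$2^j$, $2^j$, $2^j$ and $(2\zeta)^j$ on the four sides. The four scalars can be
chosen so that the polynomials agree at the corners if and only if
$2^j(2\zeta)^j=2^j2^j$. Hence $\eta$ has order $N$.
\end{itemize}

Let $S$ be the blow-up of the eight points and let $C$ be the strict transform
of $C^0$. Then $K_S=-C$ and $\OO_C(C)\cong\eta$. In the square case, we write
$C_1,C_2,C_3,C_4$ for the components of $C$ in the order above. They satisfy
$C_i^2=-2$, and consecutive ones meet transversally in one point.

\begin{lemma}\label{pencil}
There is a morphism $f\colon S\to\PP^1$ with connected fibres and
$f^*(\infty)=NC$. It has a fibre $D\neq NC$ of the following kind.
\begin{enumerate}
\item In the smooth case, $D$ is a smooth curve of genus one.
\item In the square case, every component of $D$ is a smooth rational curve of
self-intersection $-2$, defined over $\Q(\zeta)$.
\end{enumerate}
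\end{lemma}

\begin{proof}
For $0<j<N$, the line bundle $\eta^j$ is non-trivial and has degree zero on
each component. It has no sections, and no $H^1$ either since $C$ has
arithmetic genus one. The exact sequences
\[
0\longrightarrow\OO_S((j-1)C)\longrightarrow\OO_S(jC)\longrightarrow\eta^j
\longrightarrow0
\]
give $h^0((N-1)C)=1$ and $h^1((N-1)C)=0$. For $j=N$, they show that $h^0(NC)=2$
and that some section of $\OO_S(NC)$ vanishes nowhere on $C$. The pencil $|NC|$
thus has no base points and defines $f$. Since $S$ is rational, the Stein
factorization of $f$ goes through a map $\PP^1\to\PP^1$. This map has degree
one because $h^0(NC)=2$, so the fibres are connected.

Every component $\Gamma$ of a fibre other than $NC$ satisfies
$K_S\cdot\Gamma=0$. Point~(1) follows from generic smoothness and adjunction.
In the square case, the strict transform $\ell$ of the line $u=1$ is disjoint
from $C$ and satisfies $\ell^2=-2$. It lies in a fibre $D$, which has other
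components since $D\cdot\ell=0$. As $D$ is connected, each component $\Gamma$
meets another one, and $D\cdot\Gamma=0$ gives $\Gamma^2<0$. By adjunction,
$\Gamma$ is smooth and rational with $\Gamma^2=-2$. Finally, $S$ is defined
over $\Q(\zeta)$ and the Galois group acts trivially on its Picard group. An
irreducible curve of negative square is determined by its class, so $\Gamma$ is
defined over $\Q(\zeta)$.
\end{proof}

\subsection{The linking class}\label{2.2}

Let $U\subset S$ be the complement of $D$. It contains $C$. Let $k$ be a field
whose characteristic $p$ divides $N$. The class $[D]\in H^2(S,U)$ maps to
$N[C]=0$ in $H^2(S)$, and $H^1(S)=0$.

\begin{definition}
The \emph{linking class} is the unique class $\lambda\in H^1(U)$ whose image
under the connecting map $\partial\colon H^1(U)\to H^2(S,U)$ is $[D]$.
\end{definition}

\begin{lemma}\label{linking}
The restriction of $\lambda$ to $C$ is non-zero.
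\end{lemma}

\begin{proof}
Let $\theta$ be a section of $\OO_S(NC)$ with divisor $D$. Its $N$-th roots in
$\OO_S(C)$ form a $\mu_N$-torsor over $U$, with a class
$\widetilde\lambda\in H^1(U;\Z/N)$. The monodromy around a component of $D$ is
the multiplicity of this component. The group $H^2(S,U)$ has a basis indexed by
the components of $D$, and $\partial$ is computed by evaluation on their
meridians. Hence $\widetilde\lambda$ reduces to $\pm\lambda$.

Suppose that $\lambda|_C=0$. Then the monodromy of the torsor on $C$ is killed
by $N/p$. The line bundle associated with the torsor is $\OO_C(C)=\eta$, so
$\eta^{N/p}$ is trivial. This is a contradiction.
\end{proof}

\subsection{The fourfolds}\label{2.3}

Let $\Delta=\Gamma_1+\cdots+\Gamma_m$ be an ordered sum of smooth irreducible
curves on $S$, repetitions being allowed. Starting from $S\times\PP^1$ and the
surface $S\times0$, we perform $m$ blow-ups. The $j$-th centre is the copy of
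$\Gamma_j$ in the strict transform of $S\times0$. This strict transform remains
isomorphic to $S$, since the centre is a divisor in it.

We denote the resulting threefold by $V(\Delta)$, its projection to $S$ by
$\pi$, and the final strict transform of $S\times0$ by $\Sigma$. Let $E_j$ be
the pullback to $V(\Delta)$ of the $j$-th exceptional divisor, and let $h$ be
the pullback of the class of a point of $\PP^1$.

\begin{lemma}\label{disjoint}
The following hold in $V(\Delta)$.
\begin{enumerate}
\item The divisor $E_j$ lies over $\Gamma_j\times0$, and $E_j|_\Sigma=\Gamma_j$.
\item The class of $\Sigma$ is $h-\sum_j[E_j]$.
\item The divisor $\pi^*\Gamma_j-E_j$ is effective and disjoint from $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points (1) and (2) hold because each centre is a smooth divisor in the smooth
surface whose strict transform we take. The $j$-th centre lies over $\Gamma_j$,
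so $\pi^*\Gamma_j-E_j$ is effective. It does not contain $\Sigma$, and its
restriction to $\Sigma$ is the zero divisor by (1).
\end{proof}

\begin{definition}
We write $D$ as a sum of its components, repeated according to their
multiplicities, in any order. In the square case, we order $C$ as
$C_1+C_3+C_2+C_4$. We set
\[
X=V(C)\times_SV(D),
\]
and denote the projection $X\to S$ by $\pi$ again. This variety is called $Y_N$
in the smooth case and $X_N$ in the square case. We write $h_C$ and $h_D$ for
the pullbacks to $X$ of the classes $h$ of the two factors.
\end{definition}

\begin{proposition}\label{topology}
The variety $X$ is a smooth projective rational fourfold. It is simply
connected and its integral cohomology is torsion-free. Moreover:
\begin{enumerate}
\item the Hodge numbers of $Y_N$ do not depend on $N$;
\item the variety $X_N$ is defined over $\Q(\zeta)$, and the ring $H^*(X_N;\Z)$
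is generated by divisors defined over $\Q(\zeta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The curves $C$ and $D$ are disjoint, and $V(\Delta)$ is a product with $\PP^1$
away from $\Delta$. Hence $X$ is obtained from $S\times\PP^1\times\PP^1$ by
successive blow-ups of smooth surfaces $Z\cong\Gamma\times\PP^1$, where
$\Gamma$ is a component of $C$ or $D$. Each blow-up preserves the fundamental
group and adds a summand $H^{*-2}(Z;\Z)$ to the cohomology, compatibly with
Hodge structures \cite[Theorem~7.31]{Voi02}. This proves the first assertions.
It also proves (1), since in the smooth case there are two centres, and both
are products of $\PP^1$ with a curve of genus one.

In the square case, the centres are defined over $\Q(\zeta)$ by
Lemma~\ref{pencil}. Each $\Gamma$ is rational with $\Gamma^2=-2$, so its class
is primitive in the unimodular lattice $H^2(S;\Z)$. Therefore
$H^*(S\times\PP^1\times\PP^1;\Z)\to H^*(Z;\Z)$ is onto. The summand added by
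the blow-up thus consists of multiples of the exceptional class. Point (2)
follows, since it holds for $S\times\PP^1\times\PP^1$.
\end{proof}

\subsection{The square of the exceptional class}\label{2.4}

We return to a field $k$ of characteristic dividing $N$. Let
\[
O=\pi^{-1}(U)=V(C)|_U\times\PP^1\subset X .
\]
Let $E$ be the sum of the divisors $E_j$ of $V(D)$. Its pullback to $X$ is
disjoint from $O$, so its class is represented by a cocycle $e\in C^2(X,O)$.
The following result is the link between Lemma~\ref{linking} and the
multiplicative structure of cochains.

\begin{proposition}\label{key}
There is a cochain $\nu\in C^3(X)$ such that $\delta\nu=e^2$ and
\[
[\nu|_O]=-\pi^*\lambda\cdot h_D\in H^3(O).
\]
\end{proposition}

\begin{proof}
We first compute in the cohomology of the pair $(V(D),U\times\PP^1)$. By
Lemma~\ref{disjoint}, the divisors $\pi^*D-E$ and $\Sigma$ have disjoint
supports, and the first one lies over $D$. Hence
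\[
(\pi^*[D]-[E])\,(h-[E])=0\quad\text{in }H^4(V(D),U\times\PP^1).
\]
The product $[E]h$ vanishes in this group, because $h$ is the class of the
fibre over $\infty\in\PP^1$, which is disjoint from $E$. The product
$\pi^*[D]\cdot[E]$ can be computed using the absolute class of $D$, which is
zero. We are left with
\[
[E]^2=-\pi^*[D]\cdot h=-\partial(\pi^*\lambda\cdot h).
\]
Now choose $\mu\in C^3(X)$ whose restriction to $O$ is a cocycle representing
$-\pi^*\lambda\cdot h_D$. Pulling the last identity back to $(X,O)$ gives
$e^2-\delta\mu=\delta\mu'$ for some $\mu'\in C^3(X,O)$. We take $\nu=\mu+\mu'$.
\end{proof}

\section{\textcolor{bordeau}{Formality results}}\label{section 3}

We keep the notation $O$, $e$, $\nu$ of Section~\ref{2.4}. We treat the smooth
case first, then the square case, and then deduce the corollaries.

\subsection{A triple Massey product}

\begin{theorem}\label{triple}
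The smooth projective rational fourfolds $Y_N$ have torsion-free cohomology,
and their Hodge numbers are independent of $N$. For every prime $p$ dividing
$N$:
\begin{enumerate}
\item three classes in $H^2(Y_N;\F_p)$ have a Massey product that is defined
and does not contain zero;
\item if a closed oriented $8$-manifold $M$ is formal over $\F_p$, then $p$
divides the degree of every map $M\to Y_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first sentence is contained in Proposition~\ref{topology}. Let $k=\F_p$,
let $R\to C$ be the exceptional ruled surface of $V(C)$, and let
$i\colon A=R\times\PP^1\hookrightarrow X$ be its preimage. It is contained in
$O$. We represent the class of $A$ by a cocycle $a\in C^2(X,X\setminus A)$.

By \eqref{support}, we have $ae=0$ in $\A(X)$. The Massey product
$\langle a,e,e\rangle$ is thus defined. By Proposition~\ref{key}, it contains,
up to sign, the class
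\[
z=[a\nu]=-i_*(\pi^*\lambda\cdot h_D).
\]
Its indeterminacy is $aH^3(X)+H^3(X)e$.

By Lemma~\ref{linking} and Poincar\'e duality, there is $\alpha\in H^1(C)$ with
$\int_C\alpha\lambda\neq0$. Let $b=i_*(\pi^*\alpha)\in H^3(X)$. We have $be=0$,
since the supports are disjoint. The class $ba$ is pulled back from
$H^5(V(C))\cong H_1(V(C))=0$, so $ba=0$. Hence $b$ annihilates the
indeterminacy. On the other hand, $a$ has degree $-1$ on the rulings of $R$, so
\[
\int_Xbz=\pm\int_{R\times\PP^1}a\cdot\pi^*(\alpha\lambda)\cdot h_D
=\pm\int_C\alpha\lambda\neq0 .
\]
This proves (1). If $g\colon M\to Y_N$ has degree prime to $p$, then
$g^*(bz)\neq0$, while $g^*b$ still annihilates $g^*a$ and $g^*e$. So
$\langle g^*a,g^*e,g^*e\rangle$ does not contain zero, and $M$ is not formal.
\end{proof}

\subsection{Fourfolds with algebraic cohomology}

In this subsection $X=X_N$, the characteristic of $k$ divides $N$, and
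$H=H^*(X)$. The letters $i$ and $j$ denote an odd and an even index in
$\{1,2,3,4\}$. We write $i'$ for the other odd index.

For $1\leqslant n\leqslant4$, let $R_n\subset V(C)$ be the pullback of the
exceptional divisor created by blowing up $C_n$. The curves $C_2$ and $C_4$ are
blown up last and are disjoint, so each $R_j$ is a $\PP^1$-bundle over $C_j$.
By Lemma~\ref{disjoint}~(1), the centre $C_j$ meets the exceptional divisor of
$C_i$ transversally in one point. Hence $R_i$ is a $\PP^1$-bundle over $C_i$
blown up in two points, and $R_i$ meets $R_j$ transversally along one fibre of
$R_j\to C_j$.

Let $A_n=R_n\times\PP^1\subset O$ be the preimage of $R_n$ in $X$. We denote its
class by $\widetilde a_n\in H^2_{A_n}(X)$ and the image of this class in $H^2$
by $a_n$. We set $c_n=\pi^*[C_n]$. The classes $a_n$ and $c_n$ are supported
over $C$, so they belong to $\Ann(e)$.

\begin{lemma}\label{relations}
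The following hold in $H$.
\begin{enumerate}
\item The class $\phi_j=a_ia_j$ does not depend on $i$.
\item The classes $h_C$ and $a_{i'}$ restrict to zero on $A_i$.
\item We have $a_2^2-a_4^2=(c_4-c_2)\,h_C+4\,(a_4-a_2)\,a_{i'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All these classes come from $V(C)$, where we compute. Point (1) holds because
the fibres of $R_j\to C_j$ are homologous. Point (2) holds because $R_i$ lies
over $C_i\times0$ and $C_1\cap C_3=\emptyset$. By Lemma~\ref{disjoint},
\[
(c_j-a_j)(h_C-a_1-a_2-a_3-a_4)=0 .
\]
We have $a_jh_C=0$ and $c_ja_j=C_j^2\,\phi_j=-2\phi_j$. Moreover
$c_2a_4=c_4a_2=a_2a_4=0$, since $C_2\cap C_4=\emptyset$. Expanding gives
\[
a_j^2=-c_jh_C+c_j(a_1+a_3)-4\phi_j .
\]
Finally $(c_2-c_4)a_i=0$, because $R_i$ lies over $C_i$ and
$(C_2-C_4)\cdot C_i=0$. Subtracting the identities for $j=2$ and $j=4$ and
using $\phi_j=a_ja_{i'}$ gives (3).
\end{proof}

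\begin{proposition}\label{nonsplit}
The secondary extension \eqref{ext} associated with $(\A(X),e,\nu)$ has no
homogeneous $H$-linear splitting.
\end{proposition}

\begin{proof}
Each $A_n$ is the product of a rational surface with $\PP^1$, so $H^3(A_n)=0$.
We can therefore choose $\rho_n\in C^2(X)$ with $\delta\rho_n=\nu$ on a tubular
neighbourhood of $A_n$. We choose points $P_{ij}\in R_i\cap R_j$ and a singular
fundamental cycle of $\PP^1$, and set
\[
\kappa_{ij}=\langle\rho_i-\rho_j,\,P_{ij}\times\PP^1\rangle\in k,\qquad
\kappa=\kappa_{12}-\kappa_{32}+\kappa_{34}-\kappa_{14}.
\]

We first show that $\kappa\neq0$. We join $P_{14}$, $P_{12}$, $P_{32}$,
$P_{34}$ and $P_{14}$ in this order by paths $\gamma_n$ in $R_n$, for
$n=1,2,3,4$. The resulting loop $\gamma$ projects to a generator of
$H_1(C;\Z)=\Z$. Since $\nu=\delta\rho_n$ on $A_n$, we have, up to an overall
sign,
\[
\langle\nu,\gamma\times\PP^1\rangle
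=\sum_n\langle\rho_n,\partial\gamma_n\times\PP^1\rangle=\kappa .
\]
By Proposition~\ref{key}, the left-hand side is
$\pm\langle\lambda,\pi(\gamma)\rangle$. It is non-zero by Lemma~\ref{linking}.

Now suppose that $s\colon\Ann(e)\to H^{\ev}(Q)$ is a splitting. We will show
that $\kappa=0$. By Lemma~\ref{local}, the class
$t_n=\tau_{\rho_n}(\widetilde a_n)$ is another lift of $a_n$. Thus
\[
s(a_n)=t_n+\iota(w_n)\quad\text{for some }w_n\in H^4 .
\]
We draw two consequences from the $H$-linearity of $s$.

\smallskip\noindent
(a) Let $r\in H$ restrict to zero on $A_i$. Then $r\widetilde a_i=0$ by the
Thom isomorphism, so $ra_i=0$ and $rt_i=0$. It follows that
$\iota(rw_i)=s(ra_i)=0$, that is, $rw_i\in eH$. By Lemma~\ref{relations}~(2),
this applies to $r=h_C$ and $r=a_{i'}$. As $c_4-c_2$ and $a_4-a_2$ annihilate
$e$, Lemma~\ref{relations}~(3) gives
\begin{equation}\label{first}
(a_2^2-a_4^2)\,w_i=0\qquad\text{for }i=1,3 .
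\end{equation}

\smallskip\noindent
(b) The products $\widetilde a_i\widetilde a_j$ and
$\widetilde a_j\widetilde a_i$ are both equal to the Thom class $x$ of
$A_i\cap A_j$. By Lemma~\ref{local},
\[
a_jt_i-a_it_j=\tau_{\rho_i}(x)-\tau_{\rho_j}(x)
=\iota\bigl(x\cdot[\rho_i-\rho_j]\bigr).
\]
Since $a_js(a_i)=a_is(a_j)$, we obtain
\[
x\cdot[\rho_i-\rho_j]\equiv a_iw_j-a_jw_i\pmod{eH}.
\]
We multiply by $a_j\in\Ann(e)$ and integrate over $X$. The surface
$A_i\cap A_j$ is the product of a fibre of $R_j$ with $\PP^1$. The class $a_j$
has degree $-1$ on the first factor and degree $0$ on the second. The integral
of the left-hand side is thus $-\kappa_{ij}$, and
\begin{equation}\label{second}
\kappa_{ij}=\int_Xa_j^2w_i-\int_X\phi_jw_j .
\end{equation}

\smallskip
The last term of \eqref{second} does not depend on $i$, so it cancels in
$\kappa$. Together with \eqref{first}, this gives
\[
\kappa=\int_X(a_2^2-a_4^2)(w_1-w_3)=0,
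\]
which is the desired contradiction.
\end{proof}

\begin{theorem}\label{main}
For every $N\geqslant1$, the smooth projective rational fourfold $X_N$ has the
following properties.
\begin{enumerate}
\item It is simply connected, and $H^*(X_N;\Z)$ is torsion-free and generated
as a ring by classes of divisors.
\item It is not formal over any field whose characteristic is a prime dividing
$N$.
\item It is formal over $\F_p$ for every prime $p\geqslant5$ not dividing $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Point (1) is Proposition~\ref{topology}. Point (2) follows from
Propositions~\ref{extension} and~\ref{nonsplit}. If $p$ does not divide $N$,
then $\Q(\zeta)\cap\Q(e^{2i\pi/p})=\Q$. If moreover $p\geqslant5$, the number
$\cos(2\pi/p)$ is irrational, so it does not belong to $\Q(\zeta)$. Point (3)
now follows from Proposition~\ref{topology}~(2) and Corollary~\ref{galois}.
\end{proof}

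\subsection{Exceptional primes and fields of definition}

\begin{corollary}\label{primes}
Let $P$ be a set of primes $p\geqslant5$ and let $d\geqslant1$. The following
are equivalent.
\begin{enumerate}
\item There is a simply connected smooth complex projective variety of
dimension $d$ for which $P$ is the set of primes $p\geqslant5$ at which
formality fails.
\item Either $P$ is empty, or $P$ is finite and $d\geqslant4$.
\end{enumerate}
When they hold, the variety can be chosen rational, with torsion-free
cohomology generated by divisors.
\end{corollary}

\begin{proof}
A simply connected finite complex that is formal over $\Q$ is formal over
$\F_p$ for almost all $p$ \cite{ElH92}. A closed simply connected manifold of
real dimension at most $6$ is formal over every field of characteristic
different from $2$ and $3$ \cite[Remark~3.15]{Emp26}. With \cite{DGMS75}, these
two results show that (1) implies (2).

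Conversely, we take $(\PP^1)^d$ if $P$ is empty. Otherwise we take
$X_N\times(\PP^1)^{d-4}$, where $N$ is the product of the primes in $P$. The
sphere $\PP^1$ is formal, and a product of formal finite complexes is formal by
the Eilenberg--Zilber theorem. Moreover, a retract $\A$ of a formal dg algebra
$\mathcal B$ is formal. Indeed, if we choose an $A_\infty$-quasi-isomorphism
$\mathcal B\rightsquigarrow H(\mathcal B)$ inducing the identity, then
\[
\A\longrightarrow\mathcal B\rightsquigarrow H(\mathcal B)\longrightarrow H(\A)
\]
is an $A_\infty$-quasi-isomorphism. Hence the product is formal over $\F_p$
exactly when $X_N$ is, and Theorem~\ref{main} concludes the proof.
\end{proof}

\begin{corollary}\label{field}
Let $W$ be a smooth projective variety over a number field $K\subset\C$.
Suppose that $W(\C)$ is homotopy equivalent to $X_N$ and that
$H^2(W(\C);\Z)$ is spanned by divisors defined over $K$. Then $K$ contains
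$\cos(2\pi/p)$ for every prime $p\geqslant5$ dividing $N$.
\end{corollary}

\begin{proof}
By homotopy invariance, $W$ is a fourfold, its cohomology is torsion-free and
generated in degree two, and it is not formal over $\F_p$ when $p$ divides $N$.
The result follows from Corollary~\ref{galois}.
\end{proof}

\begin{remark}
The purity criteria of \cite{CH22,DCH21,Emp26} give formality modulo $p$ in a
range governed by the order of a Frobenius eigenvalue in $\F_p^\times$.
Theorem~\ref{main} shows that this order cannot be replaced by the size of $p$,
even for simply connected smooth projective varieties of a fixed dimension
whose cohomology is generated by divisors.
\end{remark}

\begin{thebibliography}{DGMS75}

\bibitem[AFG17]{AFG17}
E.~Artal Bartolo, V.~Florens, and B.~Guerville-Ball\'e.
A topological invariant of line arrangements.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 17, 2017. arXiv:1407.3387.

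\bibitem[BT00]{BT00}
I.~K. Babenko and I.~A. Taimanov.
On nonformal simply connected symplectic manifolds.
\emph{Siberian Math. J.}, 41, 2000. arXiv:math/9811167.

\bibitem[CCM81]{CCM81}
J.~Carlson, H.~Clemens, and J.~Morgan.
On the mixed Hodge structure associated to $\pi_3$ of a simply connected
complex projective manifold.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 14, 1981.

\bibitem[CD12]{CD12}
S.~Cantat and I.~Dolgachev.
Rational surfaces with a large group of automorphisms.
\emph{J. Amer. Math. Soc.}, 25, 2012.

\bibitem[CH22]{CH22}
J.~Cirici and G.~Horel.
\'Etale cohomology, purity and formality with torsion coefficients.
\emph{J. Topol.}, 15, 2022. Corrected version: arXiv:1806.03006.

\bibitem[DCH21]{DCH21}
G.~C. Drummond-Cole and G.~Horel.
Homotopy transfer and formality.
\emph{Ann. Inst. Fourier}, 71, 2021.

\bibitem[DGMS75]{DGMS75}
P.~Deligne, P.~Griffiths, J.~Morgan, and D.~Sullivan.
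Real homotopy theory of K\"ahler manifolds.
\emph{Invent. Math.}, 29, 1975.

\bibitem[Eke86]{Eke86}
T.~Ekedahl.
Two examples of smooth projective varieties with nonzero Massey products.
In \emph{Algebra, algebraic topology and their interactions}, Lecture Notes in
Math. 1183. Springer, 1986.

\bibitem[ElH92]{ElH92}
M.~El Haouari.
$p$-formalit\'e des espaces.
\emph{J. Pure Appl. Algebra}, 78, 1992.

\bibitem[Emp26]{Emp26}
C.~Emprin.
Formality transmission.
arXiv preprint, October 2026.

\bibitem[GM16]{GM16}
B.~Guerville-Ball\'e and J.-B. Meilhan.
A linking invariant for algebraic curves.
arXiv:1602.04916, 2016.

\bibitem[LH03]{LH03}
K.~Lef\`evre-Hasegawa.
\emph{Sur les $A_\infty$-cat\'egories}.
PhD thesis, Universit\'e Paris 7, 2003.

\bibitem[Mat06]{Mat06}
D.~Matei.
Massey products of complex hypersurface complements.
In \emph{Singularity theory and its applications}, Adv. Stud. Pure Math. 43,
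2006. arXiv:math/0505391.

\bibitem[Mil79]{Mil79}
T.~J. Miller.
On the formality of $(k-1)$-connected compact manifolds of dimension less than
or equal to $4k-2$.
\emph{Illinois J. Math.}, 23, 1979.

\bibitem[RT00]{RT00}
Y.~Rudyak and A.~Tralle.
On Thom spaces, Massey products, and nonformal symplectic manifolds.
\emph{Int. Math. Res. Not.}, 2000. arXiv:math/9907035.

\bibitem[Voi02]{Voi02}
C.~Voisin.
\emph{Hodge theory and complex algebraic geometry I}.
Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
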